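\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bz}{\mathbf z}
\newcommand{\cN}{\mathcal N}
\newcommand{\tN}{\widetilde{\mathcal N}}
\newcommand{\tS}{\widetilde S}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Least energy positive solutions for critical Schr\"odinger systems in dimension three by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the critical system
\[
-\Delta u_i+\lambda_iu_i=\sum_{j=1}^d\beta_{ij}|u_j|^3|u_i|u_i,\qquad u_i\in H_0^1(\Omega),\quad i=1,\dots,d,
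\]
on a smooth bounded domain $\Omega\subset\R^3$, with each $\lambda_i$ in the Br\'ezis--Nirenberg range. Liu, You and Zou proved that it has a least energy positive solution when the couplings $\beta_{ij}$, $i\ne j$, are positive and small. We give a short proof of their theorem, with a larger range of couplings. We relax the Nehari identities to inequalities and show that each component of a minimizing sequence stays below the energy of one bubble. The proof needs no induction on $d$, no subsystems and no Palais--Smale sequences. The same scheme covers the purely competitive case and some mixed couplings. We also reprove and strengthen their result on semi-trivial ground states.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a smooth bounded domain and let $d\ge2$. This paper is about the system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u_i+\lambda_iu_i=\sum\limits_{j=1}^d\beta_{ij}|u_j|^3|u_i|u_i\quad\text{in }\Omega,\\
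u_i\in H_0^1(\Omega),\quad i=1,\dots,d.
\end{cases}
\end{equation}
Its solutions are the profiles of standing waves for coupled nonlinear Schr\"odinger equations. Two components $u_i,u_j$ cooperate if $\beta_{ij}>0$ and compete if $\beta_{ij}<0$. Our standing assumptions are
\begin{equation}\label{hyp}
-\lambda_1(\Omega)<\lambda_i<-\lambda^*(\Omega),\qquad \beta_{ii}>0,\qquad \beta_{ij}=\beta_{ji}\qquad\text{for all }i,j.
\end{equation}
Here $\lambda_1(\Omega)$ is the first Dirichlet eigenvalue of $-\Delta$, and $\lambda^*(\Omega)=\pi^2/(4R_0^2)$, where $R_0$ is the inradius of $\Omega$.

On $\mathbb H_d=(H_0^1(\Omega))^d$ we use the Hilbert norm given by $\|\bu\|^2=\sum_i\|u_i\|_i^2$, where $\|u\|_i^2=\int_\Omega(|\nabla u|^2+\lambda_iu^2)$. Solving \eqref{sys} amounts to finding critical points of
\[
J(\bu)=\frac12\|\bu\|^2-\frac16\sum_{i,j=1}^db_{ij}(\bu),\qquad b_{ij}(\bu):=\beta_{ij}\int_\Omega|u_i|^3|u_j|^3 .
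\]
A vector $\bu\ne\mathbf 0$ is \emph{semi-trivial} if some component is zero, and \emph{positive} if all its components are positive in $\Omega$. A \emph{least energy positive solution} minimizes $J$ among positive solutions. A \emph{ground state} minimizes $J$ among all nonzero solutions.

For subcritical systems, least energy positive solutions have been studied since the work of Lin and Wei \cite{LW}; see Soave \cite{So} and Soave and Tavares \cite{ST} for couplings of both signs. The single critical equation is the problem of Br\'ezis and Nirenberg \cite{BN}. In dimensions $N\ge4$, critical systems of two equations were treated by Chen and Zou \cite{CZ1,CZ2}. Larger systems were treated by Clapp and Szulkin \cite{CS}, Tavares and You \cite{TY}, and Tavares, You and Zou \cite{TYZ}, among others.

In dimension three, You and Zou \cite{YZ} considered two weakly cooperating equations. Liu, You and Zou \cite{LYZ} then obtained least energy positive solutions of \eqref{sys} for every $d$, under weak cooperation and under pure competition. As in \cite{CS,TY,TYZ}, they argue by induction on the number of equations. They construct a Palais--Smale sequence, and they exclude each way in which its limit could lose components by comparing the energy with that of a subsystem. The recent work of Fan, Giaretto and Soave \cite{FGS} on a related three-wave interaction also rules out total and partial concentration by separate energy comparisons. Our aim is to show that for \eqref{sys} one estimate on the individual components is enough.

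\subsection{Main results}

Put $G_i(\bu)=\|u_i\|_i^2-\sum_jb_{ij}(\bu)$ and
\[
\cN=\{\bu\in\mathbb H_d:\ u_i\ne0,\ G_i(\bu)=0\text{ for all }i\},\qquad
\mathcal C=\inf_{\cN}J=\frac13\inf_{\bu\in\cN}\|\bu\|^2 .
\]
Every positive solution lies in $\cN$, so a positive solution at level $\mathcal C$ is a least energy positive solution. Let $\tS$ be the best Sobolev constant in $\R^3$, write $|\cdot|_q$ for the $L^q$ norm, and set
\begin{gather*}
S_i=\inf_{u\in H_0^1(\Omega)\setminus\{0\}}\frac{\|u\|_i^2}{|u|_6^2},\qquad
\sigma_i=\beta_{ii}^{-1/2}S_i^{3/2},\qquad \ell_i=\beta_{ii}^{-1/2}\tS^{3/2},\\
S=\min_iS_i,\qquad \ell=\max_i\ell_i,\qquad \gamma=\min_i(\ell_i-\sigma_i).
\end{gather*}
Thus $\sigma_i/3$ is the least energy of the $i$-th uncoupled equation, and $\ell_i/3$ is the energy of its bubble. The scalar estimate of Br\'ezis and Nirenberg, recalled in Lemma \ref{BNlemma}, gives $0<\gamma<\ell$.

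The main result is \cite[Theorem 1.1]{LYZ}, in the following form.

\begin{theorem}\label{T1}
Let \eqref{hyp} hold, and suppose that
\[
0\le\beta_{ij}<K:=\frac{\gamma S^3}{d^2\ell^3}\qquad\text{for all }i\ne j.
\]
Then $\mathcal C$ is attained by a positive solution of \eqref{sys}, which is therefore a least energy positive solution.
\end{theorem}

\begin{remark}
The number $K$ depends only on $\Omega$, the $\lambda_i$ and the $\beta_{ii}$. The constant in \cite{LYZ} is a minimum of four numbers. In our notation the fourth is $S^3\min_i(\ell_i^2-\sigma_i^2)/(8d^2\ell^4)$, which is at most $K/4$. So Theorem \ref{T1} contains the whole range obtained there.
\end{remark}

The idea is as follows. We minimize $\|\bu\|^2$ under the inequalities $G_i(\bu)\le0$. Under cooperation, any $d$ functions satisfying the scalar Nehari identities form an admissible vector, so the infimum is at most $\sum_i\sigma_i$. On the other hand, when the coupling is weak, the $i$-th constraint forces $\|u_i\|_i^2$ to be almost $\sigma_i$ or more. Hence \emph{every} $\|u_i\|_i^2$ is close to $\sigma_i$, and so below $\ell_i$. This makes the weak limit of a minimizing sequence admissible. Finally, a comparison of the largest and the smallest multiplier shows that the minimizer solves \eqref{sys}.

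\begin{remark}
Several ingredients are known. The relaxed Nehari set appears in the subcritical setting in \cite{ST}, as a set containing weak limits of elements of $\cN$. Multipliers for inequality constraints go back to John \cite{J}. They are used for Schr\"odinger systems with $L^2$ bounds in \cite{MS}, and for an algebraic problem in \cite{FGS}. Our comparison of multipliers is a form of the diagonal dominance argument in \cite{So,ST,LYZ}. The bound by $\sum_i\sigma_i$ corresponds to \cite[Proposition 2.1]{LYZ}. Applying the Br\'ezis--Lieb lemma directly to a minimizing sequence is Lieb's argument in \cite[Lemma 1.2]{BN}. What we add is the estimate on each component, together with the observation that it allows the whole minimization to be done on the relaxed set, with no projection onto $\cN$.
\end{remark}

The other two theorems of \cite{LYZ} also have short proofs. For ground states, put
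\[
\mathcal M=\Big\{\bu\in\mathbb H_d\setminus\{\mathbf 0\}:\ \sum_iG_i(\bu)=0\Big\},\qquad \mathcal A=\inf_{\mathcal M}J.
\]

\begin{theorem}\label{T2}
Let \eqref{hyp} hold. Then $\mathcal A$ is attained, and its minimizers are the ground states of \eqref{sys}. If there is an index $m$ such that
\[
\beta_{mj}<3\sqrt{\beta_{mm}\beta_{jj}}\qquad\text{for all }j\ne m,
\]
then $\mathcal A<\mathcal C$ and every ground state is semi-trivial.
\end{theorem}

\begin{remark}
In \cite[Theorem 1.2]{LYZ} the second assertion is stated for equal couplings $\beta_{ij}=b$ with $0<b<2^{(3-d)/2}(\max_i\beta_{ii}\min_i\beta_{ii})^{1/2}$. That case follows by taking $\beta_{mm}$ maximal. The number $3$ is the value at $p=3$ of the threshold $2^{p-1}-1$ known for symmetric subcritical systems of two equations; see \cite{M}.
\end{remark}

Our last statement allows competition.

\begin{theorem}\label{T3}
Let \eqref{hyp} hold. For every $B\ge0$ there is $K_B>0$, depending only on $B$, $\Omega$, the $\lambda_i$ and the $\beta_{ii}$, such that the conclusion of Theorem \ref{T1} holds whenever $-B\le\beta_{ij}<K_B$ for all $i\ne j$. In particular, it holds whenever $\beta_{ij}\le0$ for all $i\ne j$.
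\end{theorem}

\begin{remark}
The last assertion is \cite[Theorem 1.3]{LYZ}; couplings of mixed sign are not treated there. Following \cite{CS,LYZ}, we test with a bubble in one component. Those papers place the bubble next to a solution of a subsystem, which is supplied by induction. We average over the centre of the bubble, and this lets us insert it into the minimizing sequence itself.
\end{remark}

\subsection{Structure of the paper}

Section \ref{S2} contains the complete proof of Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{S3} and \ref{S4}.

\subsection{Further notations}

\begin{itemize}
\item We write $t^+=\max\{t,0\}$ and $\beta=\max_{i\ne j}\beta_{ij}^+$.
\item $\cN_i=\{w\in H_0^1(\Omega)\setminus\{0\}:\|w\|_i^2=\beta_{ii}|w|_6^6\}$. Every $w\ne0$ has a unique positive multiple $tw\in\cN_i$, and
\begin{equation}\label{scalar}
t^4=\frac{\|w\|_i^2}{\beta_{ii}|w|_6^6},\qquad
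\|tw\|_i^2=\beta_{ii}^{-1/2}\Big(\frac{\|w\|_i^2}{|w|_6^2}\Big)^{3/2},\qquad\text{so}\quad \inf_{w\in\cN_i}\|w\|_i^2=\sigma_i.
\end{equation}
\item $U_\eps(x)=(3\eps^2)^{1/4}(\eps^2+|x|^2)^{-1/2}$ is the Aubin--Talenti bubble. It satisfies $-\Delta U_\eps=U_\eps^5$ and $\int_{\R^3}U_\eps^6=\tS^{3/2}$.
\end{itemize}

\section{Least energy positive solutions under weak cooperation}\label{S2}

We work with the relaxed problem
\[
\tN=\{\bu\in\mathbb H_d:\ u_i\ne0,\ G_i(\bu)\le0\text{ for all }i\},\qquad c=\inf_{\bu\in\tN}\|\bu\|^2 .
\]
Functions $w_i\in\cN_i$ with disjoint supports form an element of $\cN\subset\tN$. Hence
\begin{equation}\label{c0}
c\le3\,\mathcal C\le c_0,
\end{equation}
where $c_0$ depends only on $\Omega$, the $\lambda_i$ and the $\beta_{ii}$.

\subsection{Preliminary results}\label{S21}

In this subsection we assume only \eqref{hyp}. We begin with the scalar computation of \cite[Lemma 1.3]{BN}, included for completeness. Theorem \ref{T1} uses only its consequence $\gamma>0$.

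Fix $R<R_0$ with $\pi^2/(4R^2)+\lambda_i<0$ for all $i$. The set $Y=\{y:\operatorname{dist}(y,\R^3\setminus\Omega)>R\}$ is open and nonempty. Let $\varphi(x)=\cos\frac{\pi|x|}{2R}$ for $|x|\le R$ and $\varphi=0$ elsewhere, and put $w_\eps=\varphi U_\eps$. For $y\in Y$ the translate $w_\eps(\cdot-y)$ lies in $H_0^1(\Omega)$. Its norms do not depend on $y$, so we omit $y$ when writing them.

\begin{lemma}\label{BNlemma}
There are $\kappa_i>0$ such that, as $\eps\to0$,
\[
\|w_\eps\|_i^2\le\tS^{3/2}-\kappa_i\eps+o(\eps),\qquad |w_\eps|_6^6=\tS^{3/2}+O(\eps^2),\qquad |w_\eps|_3^3=o(\eps).
\]
In particular $\|w_\eps\|_i^2<\tS|w_\eps|_6^2$ for all $i$ and small $\eps$, and $\gamma>0$.
\end{lemma}

\begin{proof}
Testing $-\Delta U_\eps=U_\eps^5$ with $\varphi^2U_\eps$ gives
\[
\|w_\eps\|_i^2=\int\varphi^2U_\eps^6+\sqrt3\,\eps\int\frac{|\nabla\varphi|^2+\lambda_i\varphi^2}{\eps^2+|x|^2}.
\]
The first integral is at most $\tS^{3/2}$. By dominated convergence, the second tends to $2\pi R\big(\frac{\pi^2}{4R^2}+\lambda_i\big)<0$. The $L^6$ estimate follows from $0\le1-\varphi^6\le C|x|^2$ and $\int_{\R^3}|x|^2U_\eps^6=O(\eps^2)$. Lastly, $\int_{|x|<R}U_\eps^3=O(\eps^{3/2}|\ln\eps|)$.
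\end{proof}

Set $\eta(\bu)=\beta S^{-3}\|\bu\|^2\max_j\|u_j\|_j^2$. The H\"older and Sobolev inequalities give $b_{ij}(\bu)\le\beta S^{-3}\|u_i\|_i^3\|u_j\|_j^3$ for $i\ne j$. Thus, for every $\bu\in\mathbb H_d$,
\begin{equation}\label{basic}
\sum_{j\ne i}b_{ij}(\bu)^+\le\eta(\bu)\|u_i\|_i^2,\qquad
b_{ii}(\bu)\le\sigma_i^{-2}\|u_i\|_i^6,\qquad
b_{ii}(\bu)\le\ell_i^{-2}|\nabla u_i|_2^6 .
\end{equation}

Fix a minimizing sequence $\bu_n=(u_{1,n},\dots,u_{d,n})\in\tN$ for $c$. After passing to a subsequence, it converges weakly in $\mathbb H_d$, strongly in $L^2$ and almost everywhere, and the limits
\[
a_i=\lim_n\|u_{i,n}\|_i^2,\qquad \bar\eta=\lim_n\eta(\bu_n)=\beta S^{-3}c\,\max_ja_j
\]
exist. Note that $\sum_ia_i=c$. Dividing $G_i(\bu_n)\le0$ by $\|u_{i,n}\|_i^2$ and using \eqref{basic}, we find $1-\bar\eta\le(a_i/\sigma_i)^2$. Since $\bar\eta\ge0$, this implies
\begin{equation}\label{lower}
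a_i\ge(1-\bar\eta)\sigma_i\qquad\text{for all }i.
\end{equation}
The next two lemmas reduce the existence problem to the condition
\begin{equation}\label{key}
\bar\eta<\tfrac23\qquad\text{and}\qquad a_i<(1-\bar\eta)\ell_i\quad\text{for all }i.
\end{equation}

\begin{lemma}\label{attained}
If \eqref{key} holds, then the weak limit $\bu$ of $(\bu_n)$ belongs to $\tN$, and $\|\bu\|^2=c$.
\end{lemma}

\begin{proof}
Put $\bv_n=\bu_n-\bu$ and $k_i=a_i-\|u_i\|_i^2\in[0,a_i]$. Both $\|v_{i,n}\|_i^2$ and $|\nabla v_{i,n}|_2^2$ tend to $k_i$, and hence $\lim_n\eta(\bv_n)\le\bar\eta$. Since $(\bu_n)$ is bounded in $L^6$ and converges almost everywhere, the Br\'ezis--Lieb lemma gives
\begin{equation}\label{BL}
b_{ij}(\bu_n)=b_{ij}(\bu)+b_{ij}(\bv_n)+o(1).
\end{equation}
(This is \cite[Theorem 2]{BL} for $F(s,t)=|s|^3|t|^3$, which satisfies $|F(\xi+\zeta)-F(\xi)|\le\delta|\xi|^6+C_\delta|\zeta|^6$ on $\R^2$ for every $\delta>0$.) Insert \eqref{BL} into $G_i(\bu_n)\le0$ and apply \eqref{basic} to $\bv_n$. In the limit,
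\[
\sum_jb_{ij}(\bu)\ge a_i-\ell_i^{-2}k_i^3-\bar\eta k_i\ge a_i-\theta_ik_i,\qquad\text{where }\theta_i:=(a_i/\ell_i)^2+\bar\eta .
\]
By \eqref{key} we have $\theta_i<1$. The right-hand side is therefore at least $a_i-k_i=\|u_i\|_i^2$, so $G_i(\bu)\le0$. It is also at least $(1-\theta_i)a_i$, which is positive by \eqref{lower}, so $u_i\ne0$. Thus $\bu\in\tN$, and $c\le\|\bu\|^2\le\sum_ia_i=c$.
\end{proof}

\begin{lemma}\label{critical}
If $\bu\in\tN$, $\|\bu\|^2=c$ and $\eta(\bu)<\frac23$, then $J'(\bu)=0$.
\end{lemma}

\begin{proof}
The $G_i$ are of class $C^1$. By John's multiplier rule there are $\mu_0,\dots,\mu_d\ge0$, not all zero, such that
\begin{equation}\label{FJ}
\mu_0\bu+\sum_{j=1}^d\mu_j\nabla G_j(\bu)=\mathbf 0,\qquad \mu_jG_j(\bu)=0\quad(1\le j\le d).
\end{equation}
Indeed, let $\bz$ be the point of least norm in the convex hull of $\bu$ and of those $\nabla G_j(\bu)$ for which $G_j(\bu)=0$. Its scalar product with each of these vectors is at least $\|\bz\|^2$. If $\bz\ne\mathbf 0$, then for small $t>0$ the vector $\bu-t\bz$ lies in $\tN$ and has smaller norm than $\bu$. So $\bz=\mathbf 0$, which is \eqref{FJ}.

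For $\mathbf e_i=(0,\dots,u_i,\dots,0)$, homogeneity gives
\[
G_i'(\bu)\mathbf e_i=6G_i(\bu)-4\|u_i\|_i^2+3\sum_{j\ne i}b_{ij}(\bu),\qquad G_j'(\bu)\mathbf e_i=-3b_{ij}(\bu)\quad(j\ne i).
\]
Testing \eqref{FJ} with $\mathbf e_i$ therefore yields
\begin{equation}\label{mult}
(4\mu_i-\mu_0)\|u_i\|_i^2=3\sum_{j\ne i}b_{ij}(\bu)(\mu_i-\mu_j).
\end{equation}
Let $\mu_{\max}$ and $\mu_{\min}$ be the largest and the smallest of $\mu_1,\dots,\mu_d$, and let $D=\mu_{\max}-\mu_{\min}$. At the corresponding indices, \eqref{mult} and \eqref{basic} give
\[
4\mu_{\max}-\mu_0\le3\eta(\bu)D,\qquad 4\mu_{\min}-\mu_0\ge-3\eta(\bu)D.
\]
Hence $4D\le6\eta(\bu)D$, and so $D=0$. Now \eqref{mult} shows that $\mu_i=\mu_0/4$ for $1\le i\le d$, and in particular $\mu_0\neq0$. Since $6J=2\|\cdot\|^2+\sum_jG_j$, equation \eqref{FJ} becomes $J'(\bu)=0$.
\end{proof}

\subsection{Energy estimate for each component}

\begin{proposition}\label{pinch}
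If $0\le\beta_{ij}<K$ for all $i\ne j$, then \eqref{key} holds.
\end{proposition}

\begin{proof}
The couplings are nonnegative, so $\cN_1\times\dots\times\cN_d\subset\tN$. By \eqref{scalar}, $c\le\sum_j\sigma_j\le d\ell$. Together with \eqref{lower}, this gives
\begin{equation}\label{upper}
a_i=c-\sum_{j\ne i}a_j\le\sigma_i+\bar\eta\sum_{j\ne i}\sigma_j\le(1-\bar\eta)\ell_i-\gamma+d\ell\bar\eta .
\end{equation}
It suffices to show that $d\ell\bar\eta<\gamma$, because this also gives $\bar\eta<1/d\le1/2$. Let $M=\max_ja_j$. By the definitions of $\bar\eta$ and $K$,
\begin{equation}\label{etabound}
d\ell\bar\eta\le\beta S^{-3}d^2\ell^2M=\frac\beta K\cdot\frac{\gamma M}\ell .
\end{equation}
Taking $a_i=M$ in \eqref{upper}, we get $M\le\ell-\gamma+\gamma M/\ell$. As $\gamma<\ell$, this means $M\le\ell$. Since $\beta<K$, inequality \eqref{etabound} now gives $d\ell\bar\eta<\gamma$.
\end{proof}

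\subsection{Proof of Theorem \ref{T1}}\label{S23}

Condition \eqref{key} holds by Proposition \ref{pinch}, and we use nothing else about the couplings. By Lemma \ref{attained}, the weak limit $\bu$ attains $c$ on $\tN$, and $\eta(\bu)\le\bar\eta<\frac23$. These properties are unchanged if each $u_i$ is replaced by $|u_i|$, so we may assume $u_i\ge0$. By Lemma \ref{critical}, $\bu$ solves \eqref{sys}. Its components are nonzero, so $\bu\in\cN$, and \eqref{c0} gives
\[
\mathcal C\le J(\bu)=c/3\le\mathcal C .
\]
Each component satisfies $-\Delta u_i=V_iu_i$ with $V_i=-\lambda_i+\sum_j\beta_{ij}u_j^3u_i\in L^{3/2}(\Omega)$. By the Br\'ezis--Kato theorem \cite{BK}, an $H_0^1$ solution of such an equation lies in $L^q(\Omega)$ for all $q<\infty$. Elliptic regularity then shows that $\bu$ is a bounded classical solution, and the strong maximum principle gives $u_i>0$ in $\Omega$. \qed

\section{Ground state solutions}\label{S3}

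\begin{proof}[\bf Proof of Theorem \ref{T2}]
Put $P(\bu)=\sum_{i,j}b_{ij}(\bu)$ and $\Lambda=\sup_{\|\bu\|=1}P(\bu)\in(0,\infty)$, so that $P(\bu)\le\Lambda\|\bu\|^6$ on $\mathbb H_d$.

\medskip\noindent{\bf Step 1: existence.}
Let $p>0$ be the maximum of $\sum_{i,j}\beta_{ij}|x_i|^3|x_j|^3$ on the unit sphere of $\R^d$. Let $\boldsymbol\tau$ be a maximum point, and put $\Lambda_\infty=p\tS^{-3}$. The triangle inequality in $L^3$ gives the vector Sobolev inequality (compare \cite{TYZ})
\[
P(\bv)\le p\,\Big|\sum_iv_i^2\Big|_3^3\le p\Big(\sum_i|v_i|_6^2\Big)^3\le\Lambda_\infty\Big(\sum_i|\nabla v_i|_2^2\Big)^3 .
\]
For $\bv=\boldsymbol\tau w_\eps(\cdot-y)$ with $y\in Y$ and $\eps$ small, we have $P(\bv)=p|w_\eps|_6^6$, while $\|\bv\|^2<\tS|w_\eps|_6^2$ by Lemma \ref{BNlemma}. Hence $\Lambda>\Lambda_\infty$.

Take a maximizing sequence for $\Lambda$ that converges to some $\bu$ weakly, in $L^2$ and almost everywhere. Let $k=1-\|\bu\|^2\in[0,1]$. The splitting \eqref{BL} gives
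\[
\Lambda\le P(\bu)+\Lambda_\infty k^3\le\Lambda(1-k)+\Lambda_\infty k .
\]
So $k=0$ and $P(\bu)=\Lambda$, and thus $\Lambda^{-1/4}\bu\in\mathcal M$. Every $\bv\in\mathcal M$ satisfies $3J(\bv)=\|\bv\|^2\ge\Lambda^{-1/2}$. Hence $3\mathcal A=\Lambda^{-1/2}$, and $\mathcal A$ is attained.

Any minimizer $\bv$ is a zero of the nonnegative functional $\Lambda\|\cdot\|^6-P$. Therefore $\nabla P(\bv)=6\Lambda\|\bv\|^4\bv=6\bv$, that is, $J'(\bv)=0$. As $\mathcal M$ contains all nonzero solutions, the minimizers are exactly the ground states.

\medskip\noindent{\bf Step 2: the strict inequality.}
Let $g=\max_{j\ne m}\beta_{mj}^+/\sqrt{\beta_{mm}\beta_{jj}}<3$. For $\bu\in\cN$ put $s=\|u_m\|_m$ and $t=(\sum_{j\ne m}\|u_j\|_j^2)^{1/2}$. Applying $P\le\Lambda\|\cdot\|^6$ to vectors with one nonzero component, we obtain
\[
b_{mj}(\bu)\le g\sqrt{b_{mm}(\bu)b_{jj}(\bu)}\le g\Lambda s^3\|u_j\|_j^3\qquad(j\ne m).
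\]
Applying it to $\bu$ with its $m$-th component set to zero, we obtain $\sum_{i,j\ne m}b_{ij}(\bu)\le\Lambda t^6$. Since $\sum_{j\ne m}\|u_j\|_j^3\le t^3$ and $(s^2+t^2)^3\ge s^6+t^6+6s^3t^3$, it follows that
\[
\|\bu\|^2=P(\bu)\le\Lambda(s^6+t^6+2gs^3t^3)\le\Lambda\|\bu\|^6-2\Lambda(3-g)s^3t^3 .
\]
A minimizing sequence for $\mathcal C$ is bounded. Along it, $\|u_i\|_i^2=\sum_jb_{ij}(\bu)\le C\|u_i\|_i^3$ for every $i$, so $s$ and $t$ stay away from zero. In the limit, $3\mathcal C<\Lambda(3\mathcal C)^3$, which means $\mathcal C>\mathcal A$. A ground state with no zero component would lie in $\cN$, contradicting this inequality.
\end{proof}

\section{Existence for competitive and mixed couplings}\label{S4}

We return to the minimizing sequence $(\bu_n)$ of Subsection \ref{S21}. In this section $\beta_{ij}\ge-B$ for all $i\neq j$, and all constants depend only on $B$, $\Omega$, the $\lambda_i$ and the $\beta_{ii}$.

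\begin{proposition}\label{replace}
There is $\eta_0>0$ such that \eqref{key} holds whenever $\beta\le1$ and $\bar\eta<\eta_0$.
\end{proposition}

\begin{proof}
Assume $\bar\eta<\frac12$. By \eqref{c0} and \eqref{lower}, for large $n$ we have $\eta(\bu_n)<\frac12$ and $\sigma_j/2\le\|u_{j,n}\|_j^2\le c_0+1$ for all $j$.

Fix $i$, and let $w$ be the positive multiple of $w_\eps$ whose translates $w(\cdot-y)$, $y\in Y$, lie in $\cN_i$. By \eqref{scalar} and Lemma \ref{BNlemma}, there is $\kappa>0$ such that, for small $\eps$,
\[
\sigma_i\le\|w\|_i^2\le\ell_i-\kappa\eps,\qquad |w|_3^3=o(\eps).
\]
Fubini's theorem gives
\[
\int_Y\Big(\sum_{j\ne i}\int_\Omega|u_{j,n}(x)|^3w(x-y)^3\,dx\Big)dy\le|w|_3^3\sum_{j\ne i}|u_{j,n}|_3^3\le C|w|_3^3 .
\]
Choose $y_n\in Y$ at which the inner sum does not exceed its mean over $Y$. Let $\bz_n$ be $\bu_n$ with its $i$-th component replaced by $w(\cdot-y_n)$. Then $\sum_{j\ne i}|b_{ij}(\bz_n)|\le C|w|_3^3$, with a new constant $C$. Hence $G_i(\bz_n)\le C|w|_3^3$, and for $j\ne i$ we have by \eqref{basic}
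\[
G_j(\bz_n)=G_j(\bu_n)+b_{ij}(\bu_n)-b_{ij}(\bz_n)\le\eta(\bu_n)\|u_{j,n}\|_j^2+C|w|_3^3 .
\]
The norms of the components of $\bz_n$ are bounded below, so for some constant $C_1$,
\[
G_j(\bz_n)\le\rho_n\|z_{j,n}\|_j^2\quad\text{for all }j,\qquad\text{where }\rho_n=\eta(\bu_n)+C_1|w|_3^3 .
\]

Now fix $\eps$ so small that $C_1|w|_3^3\le\min\{\frac12,\frac{\kappa\eps}{2c_0}\}$. We can use the same $\kappa$, $C_1$ and $\eps$ for all $i$. Then $\rho_n<1$ and $(1-\rho_n)^{-1/4}\bz_n\in\tN$. Consequently
\[
(1-\rho_n)c\le(1-\rho_n)^{1/2}c\le\|\bz_n\|^2\le c-a_i+\ell_i-\kappa\eps+o(1).
\]
Letting $n\to\infty$ gives $a_i\le\ell_i-\kappa\eps/2+c_0\bar\eta$. Thus \eqref{key} holds if $\bar\eta<\eta_0:=\min\{\frac12,\frac{\kappa\eps}{2(c_0+\ell)}\}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Take $K_B=\min\{1,\eta_0S^3c_0^{-2}\}$. Then $\beta<1$ and $\bar\eta\le\beta S^{-3}c_0^2<\eta_0$, so \eqref{key} holds by Proposition \ref{replace}. The argument of Subsection \ref{S23} now applies without change.
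\end{proof}

\end{document}
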